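\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[allcolors=blue,colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A short proof of K\"ubler's theorems on rotating waves]
{A short proof of K\"ubler's theorems on a mixed-type operator and rotating waves}
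\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rotating waves of a nonlinear wave equation on the unit disk are governed by the operator $L_\alpha=-\Delta+\alpha^2\partial_\theta^2$, which has mixed type for $\alpha>1$. K\"ubler found velocities $\alpha_n\to\infty$ for which its spectrum is discrete and its nonzero eigenvalues satisfy a linear lower bound. He deduced that the nonlinear problem has ground states for exponents $p\in(2,4)$, and that these are nonradial for large mass. We give short, self-contained proofs of both results. A single stationary phase computation in Bessel's integral replaces all estimates for individual Bessel zeros, and the maximization of one quadratic form replaces the minimax theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $\B\subset\R^2$ be the unit disk, with polar coordinates $(r,\theta)$, and let $p>2$ and $m\in\R$. A \emph{rotating wave} with angular velocity $\alpha>0$ is a real-valued solution of
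\[
\left\{
\begin{aligned}
\partial_t^2v-\Delta v+mv&=|v|^{p-2}v &&\text{in }\R\times\B,\\
v&=0&&\text{on }\R\times\partial\B
\end{aligned}
\right.
\]
that has the form $v(t,r,\theta)=u(r,\theta-\alpha t)$. With $L_\alpha:=-\Delta+\alpha^2\partial_\theta^2$, the profile $u$ has to satisfy
\begin{equation}\label{eq:reduced}
\left\{
\begin{aligned}
L_\alpha u+mu&=|u|^{p-2}u &&\text{in }\B,\\
u&=0&&\text{on }\partial\B.
\end{aligned}
\right.
\end{equation}
Only nonradial profiles give waves that actually move.

The variational theory of time-periodic nonlinear waves goes back to work of Rabinowitz \cite{Rab} and of Br\'ezis, Coron and Nirenberg \cite{BCN} on the vibrating string. Problem \eqref{eq:reduced} was introduced by K\"ubler and Weth \cite{KW}, who treated $\alpha\le1$. For $\alpha>1$ the operator $L_\alpha$ is hyperbolic near $\partial\B$. Its Dirichlet eigenvalues are
\[
j_{\ell,k}^2-\alpha^2\ell^2,\qquad \ell\in\N_0,\ k\in\N,
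\]
where $j_{\ell,k}$ is the $k$-th positive zero of the Bessel function $J_\ell$. The difficulty is that the two terms may nearly cancel. K\"ubler \cite{K1} showed that this can be controlled for special velocities. To describe them, put
\begin{equation}\label{eq:omega}
\beta=\arccos\frac1\alpha\in\Big(0,\frac\pi2\Big),\qquad
\omega=\omega(\alpha)=\tan\beta-\beta .
\end{equation}
The map $\alpha\mapsto\omega(\alpha)$ is an increasing bijection from $(1,\infty)$ onto $(0,\infty)$. We may therefore define $\alpha_n$ by
\[
\omega(\alpha_n)=\pi n,\qquad n\in\N,
\]
and $\alpha_n\to\infty$. The following is \cite[Theorem 1.1]{K1}, where a tail of this same sequence is used.

\begin{theorem}\label{thm:spectrum}
If $\alpha>1$, then the spectrum of $L_\alpha$ is bounded neither above nor below. For every $n\in\N$:
\begin{itemize}
\item[(i)] each point of the spectrum of $L_{\alpha_n}$ is an eigenvalue of finite multiplicity;
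\item[(ii)] there is $c_n>0$ such that
\[
|j_{\ell,k}^2-\alpha_n^2\ell^2|\ge c_n\,j_{\ell,k}
\]
for all $(\ell,k)\in\N_0\times\N$ for which the left side is not zero;
\item[(iii)] the spectrum of $L_{\alpha_n}$ does not accumulate at any real number.
\end{itemize}
\end{theorem}

The proof in \cite{K1} follows the zeros $j_{\ell,k}$ as $\ell,k\to\infty$. It uses Watson's formula for $\partial_\nu j_{\nu,k}$ to obtain a rate in a limit theorem of Elbert and Laforgia \cite{EL}, and combines this with further bounds and monotonicity results for the zeros. In the sequel \cite{K2}, the same method is refined to a second order expansion, which covers all $\alpha$ with $\omega(\alpha)/\pi$ rational.

Our argument does not locate or count zeros. We evaluate $J_\ell$ itself near the point $\alpha\ell$ and find that, for bounded $t$ and up to a positive factor,
\[
J_\ell(\alpha\ell+t)\quad\text{equals}\quad
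\cos\Big(\ell\omega+t\sin\beta-\frac\pi4\Big)+o(1).
\]
When $\omega=\pi n$, the modulus of the cosine does not depend on $\ell$ and is positive for $|t|\le\frac12$. Thus $|j_{\ell,k}-\alpha_n\ell|>\frac12$ for large $\ell$, and (i)--(iii) follow at once.

The formula is classical. It is the leading term of Debye's expansion \cite{Deb}, and its derivation by stationary phase is also well known, see \cite[Chapter VIII]{Wat}. For its role in the study of Bessel zeros and of the Laplacian on the disk, see \cite{CdV,FLPS}. Our contribution is to observe that it settles Theorem~\ref{thm:spectrum} directly. We include its short proof.

The second result is \cite[Theorem 1.2]{K1}. As in that paper, a ground state is a solution whose energy is the infimum of the energy over the generalized Nehari manifold of Pankov \cite{Pan}, see Definition~\ref{def:gs}.

\begin{theorem}\label{thm:ground}
Let $2<p<4$, $n\in\N$ and $\alpha=\alpha_n$.
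\begin{itemize}
\item[(i)] Problem \eqref{eq:reduced} has a ground state for every $m\in\R$.
\item[(ii)] There is $m_n>0$ such that no ground state of \eqref{eq:reduced} is radial when $m>m_n$.
\end{itemize}
\end{theorem}

In \cite{K1}, existence is derived from the abstract theory of Szulkin and Weth \cite{SW}. We use the dual method instead, which goes back to \cite{CE,BCN}. For a pure power it only requires maximizing the quadratic form of $(L_\alpha+m)^{-1}$ on a ball of $L^{p/(p-1)}$, and completing a square shows that the resulting solution is a ground state. For (ii) we follow K\"ubler's idea of comparing a small positive eigenvalue with the energy of radial solutions. The eigenvalue comes from the same formula for $J_\ell$.

The general versions of these theorems are covered as well. We prove Theorem~\ref{thm:ground} for the full class $\cA$ of velocities considered in \cite[Section 5]{K1}. In Remark~\ref{rem:class} we determine $\cA$ exactly, which recovers the extension of both theorems in \cite{K2}.

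Section~\ref{sec:prelim} lists the textbook facts that we use. Section~\ref{sec:bessel} contains the stationary phase computation. Theorems~\ref{thm:spectrum} and~\ref{thm:ground} are proved in Sections~\ref{sec:spectrum} and~\ref{sec:ground}, respectively.

\section{Preliminaries}\label{sec:prelim}

All function spaces are real, and $\|\cdot\|_p$ is the norm of $L^p(\B)$. After normalization, the functions
\[
J_\ell(j_{\ell,k}r)\cos\ell\theta\quad(\ell\ge0,\ k\ge1),\qquad
J_\ell(j_{\ell,k}r)\sin\ell\theta\quad(\ell\ge1,\ k\ge1)
\]
form an orthonormal basis of $L^2(\B)$ consisting of Dirichlet eigenfunctions of $-\Delta$. We enumerate it as $(\phi_i)_{i\in\N}$ and write $\ell_i$ and $j_i$ for the values of $\ell$ and $j_{\ell,k}$ that belong to $\phi_i$. Then
\[
-\Delta\phi_i=j_i^2\phi_i,\qquad
\partial_\theta^2\phi_i=-\ell_i^2\phi_i,\qquad
1<j_i\to\infty .
\]
For $u\in L^1(\B)$ we set $u_i:=\int_\B u\phi_i$. A function $u\in L^2(\B)$ lies in $H_0^1(\B)$ exactly when $\sum j_i^2u_i^2<\infty$, and this sum is then $\|\nabla u\|_2^2$.

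The Dirichlet realization of $L_\alpha$ is the self-adjoint operator in $L^2(\B)$ that is diagonal in this basis, with entries $j_i^2-\alpha^2\ell_i^2$. Its spectrum is the closure of the set of these entries.

We need three more standard facts. The first two are Bessel's integral \cite[\S2.2]{Wat} and Fresnel's integral: for $\ell\in\N$ and $x\in\R$,
\begin{equation}\label{eq:integrals}
J_\ell(x)=\frac1\pi\operatorname{Re}\int_0^\pi e^{\ii(x\sin\tau-\ell\tau)}\,d\tau,
\qquad
\int_{-\infty}^\infty e^{-\ii\ell s^2}\,ds=\sqrt{\frac\pi\ell}\;e^{-\ii\pi/4}.
\end{equation}
The third, used only in Section~\ref{sec:ground}, is the Gagliardo--Nirenberg inequality \cite{Nir}: for $2<p<\infty$,
\begin{equation}\label{eq:GN}
\|u\|_p\le C_p\,\|\nabla u\|_2^{1-2/p}\,\|u\|_2^{2/p}\qquad\text{for all }u\in H_0^1(\B).
\end{equation}

\section{Asymptotics of Bessel Functions along a Ray}\label{sec:bessel}

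\begin{lemma}\label{lem:debye}
Fix $\alpha>1$ and $T>0$, and let $\beta,\omega$ be as in \eqref{eq:omega}. As the integer $\ell$ tends to infinity,
\begin{equation}\label{eq:debye}
\sqrt{\frac{\pi\ell\tan\beta}{2}}\;J_\ell(\alpha\ell+t)
=\cos\Big(\ell\omega+t\sin\beta-\frac\pi4\Big)+O(\ell^{-1/2})
\end{equation}
uniformly for $|t|\le T$.
\end{lemma}

\begin{proof}
The function $h(\tau)=\alpha\sin\tau-\tau$ satisfies $h(\beta)=\omega$ and $h'(\beta)=0$. By Taylor's formula, on $[0,\pi]$ we have
\[
\omega-h(\tau)=(\tau-\beta)^2\rho(\tau),\qquad
\rho(\tau)=\alpha\int_0^1(1-y)\sin\big(\beta+y(\tau-\beta)\big)\,dy>0 .
\]
So $s(\tau)=(\tau-\beta)\sqrt{\rho(\tau)}$ is smooth and $h=\omega-s^2$. We have $s'(\beta)=\sqrt{(\tan\beta)/2}>0$, and $2ss'=1-\alpha\cos\tau$ shows that $s'>0$ at all other points too. Hence $s$ is a diffeomorphism from $[0,\pi]$ onto an interval $[s_0,s_1]$ with $s_0<0<s_1$. In this variable, Bessel's integral reads
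\[
\pi J_\ell(\alpha\ell+t)
=\operatorname{Re}\Big(e^{\ii\ell\omega}\int_{s_0}^{s_1}e^{-\ii\ell s^2}A(s,t)\,ds\Big),
\qquad A(s,t):=e^{\ii t\sin\tau(s)}\,\tau'(s).
\]
Write $A(s,t)=A(0,t)+sA_1(s,t)$, where $A_1$ is smooth on $[s_0,s_1]\times[-T,T]$. Since
\[
s\,e^{-\ii\ell s^2}=\frac{\ii}{2\ell}\,\partial_s e^{-\ii\ell s^2},
\]
one integration by parts shows that $sA_1$ contributes $O(1/\ell)$, uniformly in $t$. The same integration by parts shows that the integrals of $e^{-\ii\ell s^2}$ over $(-\infty,s_0)$ and $(s_1,\infty)$ are $O(1/\ell)$. Fresnel's integral now gives
\[
\int_{s_0}^{s_1}e^{-\ii\ell s^2}A(s,t)\,ds
=A(0,t)\sqrt{\frac\pi\ell}\;e^{-\ii\pi/4}+O(1/\ell).
\]
As $A(0,t)=e^{\ii t\sin\beta}\sqrt{2/\tan\beta}$, this proves \eqref{eq:debye}.
\end{proof}

\begin{corollary}\label{cor:zeros}
\leavevmode
\begin{itemize}
\item[(i)] Let $n\in\N$. For all large $\ell$, the function $J_\ell$ has no zero in $[\alpha_n\ell-\frac12,\alpha_n\ell+\frac12]$.
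\item[(ii)] Let $\alpha>1$. For all large $\ell$, the function $J_\ell$ has a zero $z_\ell=\alpha\ell+O(1)$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) If $\omega=\pi n$ and $|t|\le\frac12$, then the cosine in \eqref{eq:debye} has modulus at least $\cos(\frac12+\frac\pi4)>0$. For large $\ell$ this exceeds the error term.

(ii) On $0\le t\le2\pi/\sin\beta$ the cosine takes both values $\pm1$. Hence $J_\ell(\alpha\ell+t)$ changes sign on this interval when $\ell$ is large.
\end{proof}

\section{The Spectrum}\label{sec:spectrum}

Let $\cA$ be the set of all $\alpha>1$ for which there is $\delta>0$ such that
\begin{equation}\label{eq:gap}
|j_{\ell,k}-\alpha\ell|\ge\delta\qquad\text{for all but finitely many }(\ell,k)\in\N_0\times\N .
\end{equation}
Given $\alpha$ and $m$, we denote the eigenvalues of $L_\alpha+m$ by
\[
\lambda_i:=j_i^2-\alpha^2\ell_i^2+m .
\]

\begin{lemma}\label{lem:gap}
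Let $\alpha\in\cA$ and $m\in\R$. Then only finitely many $\lambda_i$ vanish, and there is $c>0$ such that all the others satisfy $|\lambda_i|\ge c\,j_i$.
\end{lemma}

\begin{proof}
Since $j_i\to\infty$, all but finitely many $i$ satisfy
\[
|\lambda_i|\ge|j_i-\alpha\ell_i|\,(j_i+\alpha\ell_i)-|m|\ge\delta j_i-|m|\ge\tfrac\delta2\,j_i .
\]
Decreasing the constant takes care of the remaining nonzero $\lambda_i$.
\end{proof}

The second assertion of the next lemma is needed only for symmetry breaking.

\begin{lemma}\label{lem:negative}
Let $\alpha>1$. Then the eigenvalues of $L_\alpha$ are not bounded below. Moreover, there is $C_\alpha>0$ such that $L_\alpha+m$ has an eigenvalue in $(0,C_\alpha\sqrt m\,]$ for all large $m$.
\end{lemma}

\begin{proof}
Fix $\gamma\in(1,\alpha)$ and apply Corollary~\ref{cor:zeros}(ii) with $\gamma$ in place of $\alpha$. For large $\ell$ this gives eigenvalues
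\[
\mu_\ell:=z_\ell^2-\alpha^2\ell^2=-(\alpha^2-\gamma^2)\ell^2+O(\ell)
\]
of $L_\alpha$, and they tend to $-\infty$. For large $m$, let $\ell$ be the last index with $\mu_\ell+m>0$. Then $\ell=O(\sqrt m)$ and
\[
0<\mu_\ell+m\le\mu_\ell-\mu_{\ell+1}=O(\ell)=O(\sqrt m). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
For any $\alpha>1$, the eigenvalues $j_{0,k}^2$ tend to $+\infty$, and Lemma~\ref{lem:negative} gives unboundedness from below.

Now let $\alpha=\alpha_n$. By Corollary~\ref{cor:zeros}(i), the inequality $|j_{\ell,k}-\alpha_n\ell|\le\frac12$ is possible for only finitely many $\ell$. For each of these it holds for only finitely many $k$. Hence $\alpha_n\in\cA$. Lemma~\ref{lem:gap} with $m=0$ yields (ii). It also shows that $|\lambda_i|\to\infty$, which gives (i) and (iii).
\end{proof}

\begin{remark}\label{rem:class}
Formula \eqref{eq:debye} determines $\cA$ completely:
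\[
\alpha\in\cA\quad\Longleftrightarrow\quad
\frac{\omega(\alpha)}\pi=\frac ab\ \text{ with coprime }a,b\in\N\text{ and }4\nmid b .
\]
To see this, let $d_\ell$ be the distance from $\ell\omega$ to $\frac{3\pi}4+\pi\Z$. If the condition on the right holds, then $d_\ell\ge\pi/(4b)$ for all $\ell$. For $|t|\le\pi/(8b)$ the cosine in \eqref{eq:debye} thus has modulus at least $\sin(\pi/(8b))$, and \eqref{eq:gap} follows as above.

Otherwise $\omega/\pi$ is irrational or its denominator is divisible by $4$. In both cases $d_\ell\to0$ along a subsequence. Fix $\varepsilon\in(0,1)$. Along this subsequence the values of the cosine at $t=\pm\varepsilon$ eventually have opposite signs, and their moduli tend to $\sin(\varepsilon\sin\beta)>0$. So $J_\ell$ has a zero within $\varepsilon$ of $\alpha\ell$ for infinitely many $\ell$, and $\alpha\notin\cA$.

For rational $\omega/\pi$ this dichotomy is due to K\"ubler \cite{K2}, whose parameter $\sigma$ is $\pi/\omega$. He also identifies an accumulation point of the spectrum when $4\mid b$. We do not reprove that finer result.
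\end{remark}

\section{Ground States}\label{sec:ground}

Throughout this section $\alpha\in\cA$, $m\in\R$, $2<p<4$ and $q=p/(p-1)$. Constants denoted by $C$ may depend on all of these. The energy space is the Hilbert space
\[
E:=\Big\{u\in L^2(\B):\ \|u\|_E^2:=\sum_i(1+|\lambda_i|)\,u_i^2<\infty\Big\}.
\]
By Lemma~\ref{lem:gap},
\begin{equation}\label{eq:weights}
j_i\le C(1+|\lambda_i|)\quad\text{for all }i,\qquad
1+|\lambda_i|\le C|\lambda_i|\quad\text{if }\lambda_i\ne0 .
\end{equation}
In particular, $E$ is the space $E_{\alpha,m}$ of \cite{K1} with an equivalent norm.

\begin{lemma}\label{lem:compact}
The space $E$ embeds compactly into $L^p(\B)$.
\end{lemma}

\begin{proof}
For $N\in\N_0$, let $P_N$ be the orthogonal projection onto the span of the finitely many $\phi_i$ with $2^N\le j_i<2^{N+1}$. By \eqref{eq:GN} and \eqref{eq:weights},
\[
\|P_Nu\|_p\le C\,2^{N(1-2/p)}\|P_Nu\|_2\le C\,2^{N(1/2-2/p)}\|u\|_E .
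\]
Since $p<4$, the series $\sum_NP_N$ of finite rank operators from $E$ to $L^p(\B)$ converges in operator norm. Its sum is the inclusion.
\end{proof}

Let $Q(u,v):=\sum_i\lambda_iu_iv_i$ be the bilinear form of $L_\alpha+m$ on $E$. The energy
\[
\Phi(u):=\frac12Q(u,u)-\frac1p\|u\|_p^p
\]
is of class $C^1$ on $E$. Its critical points are the weak solutions of \eqref{eq:reduced}, and they are characterized by
\begin{equation}\label{eq:critical}
\lambda_iu_i=(|u|^{p-2}u)_i\qquad\text{for all }i .
\end{equation}

\begin{definition}\label{def:gs}
Let $F:=\{u\in E:\ u_i=0\text{ whenever }\lambda_i>0\}$ and
\[
\cN:=\{u\in E\setminus F:\ \Phi'(u)u=0\text{ and }\Phi'(u)v=0\text{ for all }v\in F\}.
\]
A \emph{ground state} of \eqref{eq:reduced} is a critical point of $\Phi$ at the level $c_{\alpha,m}:=\inf_\cN\Phi$.
\end{definition}

A nonzero critical point has $Q(u,u)=\|u\|_p^p>0$, so it lies outside $F$ and belongs to $\cN$. On $\cN$ we have $\Phi(u)=(\frac12-\frac1p)\|u\|_p^p$.

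We now pass to the dual problem. Let $f\in L^q(\B)$. By Lemma~\ref{lem:compact}, the functional $v\mapsto\int_\B fv=\sum f_iv_i$ is bounded on $E$, and so $\sum f_i^2/(1+|\lambda_i|)\le C\|f\|_q^2$. Together with \eqref{eq:weights}, this shows that
\[
Kf:=\sum_{\lambda_i\ne0}\frac{f_i}{\lambda_i}\,\phi_i
\]
defines a bounded operator from $L^q(\B)$ to $E$, hence a compact operator from $L^q(\B)$ to $L^p(\B)$. The form $\int_\B gKf=\sum_{\lambda_i\neq0}f_ig_i/\lambda_i$ is symmetric. Put
\[
X:=\{f\in L^q(\B):\ f_i=0\text{ whenever }\lambda_i=0\},\qquad
\Lambda:=\sup_{f\in X,\ \|f\|_q\le1}\int_\B fKf .
\]
H\"older's inequality gives $\|\phi_i\|_q^2\le\pi$. Testing with multiples of $\phi_i$, we obtain
\begin{equation}\label{eq:Lambda}
\Lambda\ge\frac1{\pi\lambda_i}\qquad\text{whenever }\lambda_i>0 .
\end{equation}
In particular $0<\Lambda<\infty$.

\begin{proposition}\label{prop:existence}
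Problem \eqref{eq:reduced} has a ground state, and every ground state $u$ satisfies $\|u\|_p^{p-2}=1/\Lambda$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} \emph{There is a critical point $u$ with $\|u\|_p^{p-2}=1/\Lambda$.}

The unit ball of $X$ is weakly compact and $K$ is compact. So $\Lambda$ is attained at some $f$, and $\|f\|_q=1$ because $\Lambda>0$. Let $v:=|f|^{q-1}\operatorname{sgn}f$, so that $\|v\|_p=1$ and $f=|v|^{p-2}v$. The function
\[
g\mapsto\Lambda\|g\|_q^2-\int_\B gKg
\]
is nonnegative on $X$ and vanishes at $f$. Differentiating at $f$ in the direction $\phi_i$ gives $\Lambda v_i=(Kf)_i$ whenever $\lambda_i\ne0$. Thus the $L^2$ function $\Lambda v-Kf$ is a finite combination of the $\phi_i$, and so $v\in E$. Moreover $\Lambda\lambda_iv_i=f_i$ for all $i$, both sides being zero if $\lambda_i=0$. Hence $u:=\Lambda^{-1/(p-2)}v$ satisfies \eqref{eq:critical}.

\textbf{Step 2:} \emph{Every $w\in\cN$ satisfies $\|w\|_p^{p-2}\ge1/\Lambda$.}

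Let $g:=|w|^{p-2}w$. From $\Phi'(w)w=0$ we get $Q(w,w)=\int_\B gw=\|w\|_p^p$. If $\lambda_i\le0$, then $\phi_i\in F$ and therefore $g_i=\lambda_iw_i$. Consequently $g\in X$, and the terms with $\lambda_i<0$ in the following sum vanish:
\[
0\le\sum_{\lambda_i\ne0}\frac{(g_i-\lambda_iw_i)^2}{\lambda_i}
=\int_\B gKg-2\int_\B gw+Q(w,w)
\le\Lambda\|w\|_p^{2p-2}-\|w\|_p^p .
\]
Since $w\ne0$, this proves Step 2.

The two steps show that $c_{\alpha,m}=(\frac12-\frac1p)\Lambda^{-p/(p-2)}>0$ and that this level is attained by a critical point. Both assertions follow.
\end{proof}

Since $\alpha_n\in\cA$, Theorem~\ref{thm:ground} is contained in Proposition~\ref{prop:existence} and the following result.

\begin{theorem}
Let $\alpha\in\cA$ and $2<p<4$. If $m$ is large enough, then every ground state of \eqref{eq:reduced} is nonradial.
\end{theorem}

\begin{proof}
Let $m$ be large and let $u$ be a ground state. Proposition~\ref{prop:existence}, inequality \eqref{eq:Lambda} and Lemma~\ref{lem:negative} give
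\[
\|u\|_p^{p-2}\le\pi C_\alpha\,m^{1/2}.
\]
Suppose that $u$ is radial. Then $u_i=0$ unless $\ell_i=0$, so $u\in H_0^1(\B)$ and $Q(u,u)=\|\nabla u\|_2^2+m\|u\|_2^2$. By \eqref{eq:GN},
\[
\|u\|_p^p=\|\nabla u\|_2^2+m\|u\|_2^2
\ge\big(\|\nabla u\|_2^2\big)^{1-2/p}\big(m\|u\|_2^2\big)^{2/p}
\ge C_p^{-2}\,m^{2/p}\,\|u\|_p^2 .
\]
Hence $m^{2/p}\le\pi C_\alpha C_p^2\,m^{1/2}$. The constants $C_\alpha$ and $C_p$ do not depend on $m$, and $2/p>1/2$. This is impossible for large $m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCN} H.~Br\'ezis, J.-M.~Coron and L.~Nirenberg, \emph{Free vibrations for a nonlinear wave equation and a theorem of P.~Rabinowitz}, Comm. Pure Appl. Math. \textbf{33} (1980), 667--684.

\bibitem{CE} F.~H.~Clarke and I.~Ekeland, \emph{Hamiltonian trajectories having prescribed minimal period}, Comm. Pure Appl. Math. \textbf{33} (1980), 103--116.

\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{On the remainder in the Weyl formula for the Euclidean disk}, arXiv:1104.2233.

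\bibitem{Deb} P.~Debye, \emph{N\"aherungsformeln f\"ur die Zylinderfunktionen f\"ur gro\ss e Werte des Arguments und unbeschr\"ankt ver\"anderliche Werte des Index}, Math. Ann. \textbf{67} (1909), 535--558.

\bibitem{EL} \'A.~Elbert and A.~Laforgia, \emph{An asymptotic relation for the zeros of Bessel functions}, J. Math. Anal. Appl. \textbf{98} (1984), 502--511.

\bibitem{FLPS} N.~Filonov, M.~Levitin, I.~Polterovich and D.~A.~Sher, \emph{Uniform enclosures for the phase and zeros of Bessel functions and their derivatives}, SIAM J. Math. Anal., doi:10.1137/24M1642032; arXiv:2402.06956.

\bibitem{K1} J.~K\"ubler, \emph{On the spectrum of a mixed-type operator with applications to rotating wave solutions}, arXiv:2204.05824.

\bibitem{K2} J.~K\"ubler, \emph{Second order spectral estimates and symmetry breaking for rotating wave solutions}, arXiv:2501.00109.

\bibitem{KW} J.~K\"ubler and T.~Weth, \emph{Rotating waves in nonlinear media and critical degenerate Sobolev inequalities}, arXiv:2203.07991.

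\bibitem{Nir} L.~Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{13} (1959), 115--162.

\bibitem{Pan} A.~Pankov, \emph{Periodic nonlinear Schr\"odinger equation with application to photonic crystals}, Milan J. Math. \textbf{73} (2005), 259--287.

\bibitem{Rab} P.~H.~Rabinowitz, \emph{Free vibrations for a semilinear wave equation}, Comm. Pure Appl. Math. \textbf{31} (1978), 31--68.

\bibitem{SW} A.~Szulkin and T.~Weth, \emph{The method of Nehari manifold}, in: Handbook of Nonconvex Analysis and Applications, International Press, Somerville, MA, 2010, 597--632.

\bibitem{Wat} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
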